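\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rk}{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\EL}{EL}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}

\begin{document}

\title{Conformal geodesics in dimension 3 via umbilic strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marugame and, independently, Kruglikov, Matveev and Steneker proved that the unparametrized
conformal geodesics of a 3-manifold are the extremals of the total torsion.
We give a short proof, valid in every signature. The curve is varied inside a surface
that is umbilic along it. The first variation then has a single term, and the Codazzi equation
turns this term into the equation of conformal geodesics.
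\end{abstract}

\maketitle

Conformal geodesics are the distinguished curves of conformal geometry, and in dimension 3 they
obey a variational principle \cite{TM,KMS}. The known proofs rest on CR geometry or on a
computation with an arbitrary variation. The aim of this note is to obtain the principle
from classical surface theory.

\section{Conformal geodesics}\label{S1}

Throughout, $(M,g)$ is a pseudo-Riemannian 3-manifold with Levi-Civita connection $\nabla$ and
volume form $\Vol$ (a local orientation suffices). Our conventions for the curvature are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
\Ric(Y,Z)=\operatorname{tr}\bigl(X\mapsto R(X,Y)Z\bigr),
\]
and $P=\Ric-\frac14(\operatorname{tr}_g\Ric)\,g$ is the Schouten tensor.
For a non-null curve $\gamma(t)$ write $u=\dot\gamma$, $a=\nabla_uu$, $b=\nabla_ua$.
The equation of unparametrized conformal geodesics \cite{BE} is
\begin{equation}\label{CG}
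u\wedge E=0,\qquad\text{where}\quad E=b-3\,\frac{g(u,a)}{g(u,u)}\,a-g(u,u)\,P^\sharp u.
\end{equation}
The Lagrangian of \cite{TM,KMS} is defined on the curves with $A^2\neq0$ by
\begin{equation}\label{LL}
L=\frac{\ell\,V}{A^2},\qquad \ell=\sqrt{|g(u,u)|},\quad V=\Vol(u,a,b),\quad
A^2=g(u,u)g(a,a)-g(u,a)^2.
\end{equation}
We prove \cite[Theorem 1]{KMS} in the following explicit form.

\begin{theorem}\label{Thm}
In any signature, the action $\int L\,dt$ is the total torsion $\int\tau\,ds$, and
its Euler--Lagrange covector is
\begin{equation}\label{EL}
\EL(\xi)=\ell^{-3}\Vol(u,\xi,E).
\end{equation}
Hence the Euler--Lagrange equation of $L$ is precisely the equation \eqref{CG} of
unparametrized conformal geodesics.
\end{theorem}

As usual, $\EL$ is defined by $\delta\int L\,dt=\int\EL(\xi)\,dt$ for compactly supported
variations with variation field $\xi$.

The Euclidean case is due to Barros and Ferr\'andez \cite{BF}. The proof in \cite{KMS} expands
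$\EL$ in coordinates and is completed by computer algebra, while that in \cite{TM} goes through
the chains of a twistor CR manifold. In higher dimensions the equation is not variational \cite{K}.

The shortest earlier proof we know is also indicated by Marugame \cite[Theorem 5.13]{TM}.
It uses the gradient of the total torsion in a Riemannian 3-manifold, found by Chern, Kn\"oppel,
Pedit and Pinkall \cite[Theorem 2]{CKPP}. They differentiate a normal frame along an arbitrary
variation, commute the derivatives, recombine the resulting triple products and integrate by parts
twice. It then remains to express their curvature term through $P$.

We keep the first step of that argument, the passage to an arbitrary normal frame, and replace
the computation by a choice of variations. For these variations the derivatives of the frame drop
out and there is nothing to integrate by parts. One application of the Codazzi equation
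gives both the third order term and the curvature term of \eqref{CG}.

\begin{rk}
The ingredients are classical. Lemma \ref{L1} is Bonnet's relation between torsion and geodesic
torsion, written for any signature; compare \cite[Lemma 1]{CKPP}. Parallel normal frames are
discussed in \cite{Bi}. Geodesic torsion is the standard tool for the total torsion of
curves on umbilic surfaces and of lines of curvature, see \cite{PC,Ra}, and curves of umbilic points
in $\mathbb R^3$ are studied in \cite{GS}. Totally umbilic hypersurfaces are related to conformal
geodesics in \cite{T,CGS}. We have not seen umbilic strips used to compute the first variation.
\end{rk}

Section \ref{S2} explains the idea in Euclidean space. The proof occupies Sections \ref{S3}
and \ref{S4} and does not depend on the works cited above.
In Section \ref{S5} we recover the conformal invariance of the Lagrangian.

\section{The flat case}\label{S2}

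Here is why a circle in $\mathbb R^3$ is an extremal. The torsion of a curve on a surface differs
from its geodesic torsion by the derivative of an angle, and on spheres and planes the geodesic
torsion is zero. So the total torsion does not change when an arc is deformed, away from its ends,
inside a sphere or a plane. A circle is the transversal intersection of a sphere and a plane.
Every variation field along it is therefore a sum of two fields, each tangent to one of these
surfaces, and the first variation vanishes.

A general 3-manifold has no totally umbilic surfaces. However, through every curve there pass
two orthogonal surfaces that are umbilic \emph{at the points of this curve}, and this will be enough.

\section{The general Lagrangian}\label{S3}

Replacing $g$ by $-g$ changes neither $L$ nor $E$, so from now on $g(u,u)>0$.
By a \emph{frame} along a curve we mean an orthonormal triple $(T,n,\nu)$ with $T=u/\ell$ and
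$\Vol(T,n,\nu)=1$. Put $\e_n=g(n,n)$, $\e_\nu=g(\nu,\nu)$ and $\sigma=\e_n\e_\nu$.
For a Riemannian metric these signs are all $+1$.

\begin{lemma}\label{L1}
For any frame, write $a=\lambda u+pn+q\nu$. Then
\begin{equation}\label{Bonnet}
L\,dt=\sigma\,g(\nabla_un,\nu)\,dt+\alpha,\qquad\text{where}\quad
\alpha=\frac{p\,dq-q\,dp}{\e_np^2+\e_\nu q^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=g(\nabla_un,\nu)$. Modulo $u$ we have $\nabla_un\equiv\e_\nu w\,\nu$ and
$\nabla_u\nu\equiv-\e_nw\,n$, whence
$b\equiv\lambda a+(\dot p-\e_nwq)\,n+(\dot q+\e_\nu wp)\,\nu$. Therefore
\[
V=\ell\,\bigl(p\dot q-q\dot p+\sigma w\,(\e_np^2+\e_\nu q^2)\bigr),\qquad
A^2=\ell^2(\e_np^2+\e_\nu q^2).\qedhere
\]
\end{proof}

The Frenet frame $(T,N,B)$ has $q=0$, so $L\,dt=\tau\,ds$, where $\tau=\sigma g(\nabla_TN,B)$
is the torsion. In particular, the action does not depend on the parametrization of an oriented curve.

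The form $\alpha$ on the $(p,q)$-plane is closed wherever it is defined, being locally the pullback
of a 1-form in the single variable $q/p$ or $p/q$. (In the Riemannian case it is the differential
of the polar angle.) Thus $\int\alpha$ stays constant under compactly supported variations of a
framed curve with $A^2\ne0$.

\section{The proof}\label{S4}

Let $\Sigma$ be an immersed surface with nondegenerate induced metric, induced connection $D$,
unit normal $\nu$ and second fundamental form $h(X,Y)=g(\nabla_XY,\nu)$. We need the Codazzi equation
\begin{equation}\label{Cod}
(D_Xh)(Y,Z)-(D_Yh)(X,Z)=g(R(X,Y)Z,\nu).
\end{equation}
It results from skew-symmetrizing $g(\nabla_X\nabla_YZ,\nu)=X\bigl(h(Y,Z)\bigr)+h(X,D_YZ)$
in $X$ and $Y$.

Fix a compact arc $\gamma$, parametrized by arc length $s$, so that $u=T$.
Choose a frame along it that is parallel in the normal bundle, i.e.\ such that $\nabla_Tn$ and
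$\nabla_T\nu$ are multiples of $T$. Put $k=g(a,\nu)$. Since $a\perp T$, we have
\begin{equation}\label{kb}
k'=g(b,\nu).
\end{equation}

\begin{lemma}\label{L2}
For small $|y|$, the strip $\Sigma$ given by
\[
\Phi(s,y)=\exp_{\gamma(s)}\bigl(y\,n+\tfrac12\sigma k\,y^2\,\nu\bigr)
\]
is a nondegenerate immersed surface. At the points of $\gamma$ it has normal $\nu$
and satisfies $h=kg$.
\end{lemma}

\begin{proof}
At $y=0$ we have $\p_s\Phi=T$, $\p_y\Phi=n$ and, by using normal coordinates at $\gamma(s)$,
$\nabla_{\p_y}\p_y\Phi=\sigma k\nu$. Hence $h(T,T)=g(a,\nu)=k$,
$h(T,n)=g(\nabla_Tn,\nu)=0$ and $h(n,n)=k\e_n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Thm}}]
Let $f(s)$ vanish near the ends of the arc. Vary $\gamma$ inside $\Sigma$ by
$\gamma_r(s)=\Phi(s,rf(s))$; the variation field is $fn$. Let $u_r$ be the velocity of $\gamma_r$.
Extend the frame to $\gamma_r$ with $n_r$ tangent and $\nu_r$ normal to $\Sigma$.
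By Lemma \ref{L1}, the action of $\gamma_r$ equals $\sigma\int h(u_r,n_r)\,ds$ plus a constant.

Differentiate the integrand at $r=0$. Since $h=kg$ along $\gamma$, the terms with the derivatives
of $u_r$ and $n_r$ add up to $k\,\p_r\,g(u_r,n_r)$, which is zero because $u_r\perp n_r$.
Only $f\,(D_nh)(T,n)$ remains, and the Codazzi equation \eqref{Cod} gives
\begin{equation}\label{key}
\EL(n)=\sigma\,(D_nh)(T,n)=\sigma\bigl((D_Th)(n,n)+g(R(n,T)n,\nu)\bigr)
=\e_\nu\bigl(k'-\Ric(T,\nu)\bigr).
\end{equation}
In the last step, $(D_Th)(n,n)=\e_nk'$ because $h=kg$ along $\gamma$. Also
$\Ric(T,\nu)=\e_n\,g(R(n,T)\nu,n)$, because the other two terms of the trace,
containing $R(T,T)$ and $g(R(\nu,T)\nu,\nu)$, vanish.

By \eqref{kb} and $\Ric(T,\nu)=P(T,\nu)$, the right-hand side of \eqref{key} is
$\e_\nu\,g(E,\nu)=\Vol(T,n,E)$. This is \eqref{EL} for $\xi=n$.
The parallel frame $(T,\nu,-n)$ gives \eqref{EL} for $\xi=\nu$.
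For $\xi=T$ both sides of \eqref{EL} vanish, the left one by reparametrization invariance.
So \eqref{EL} holds in the arc length parameter.

For another parameter $t$, the form $\EL(\xi)\,dt$ is the same because the action is.
So is the form $\ell^{-3}\Vol(u,\xi,E)\,dt$, because
$\ell^{-3}E\equiv\nabla_T\nabla_TT-P^\sharp T$ modulo $u$ by the chain rule. Finally, $\Vol(u,\xi,E)=0$ for all $\xi$
if and only if $u\wedge E=0$.
\end{proof}

\begin{rk}
The curves with $A^2=0$, on which $L$ is undefined, can be included as follows.
Choose $n,\nu$ locally as functions of the point and of $T$, and put $L'=\sigma g(\nabla_un,\nu)$.
This Lagrangian has order 2 and no singularity at $A^2=0$. By Lemma \ref{L1} its Euler--Lagrange
covector is \eqref{EL} on the dense set of jets with $A^2\neq0$, and so everywhere by continuity.
\end{rk}

\section{On conformal invariance}\label{S5}

Lemma \ref{L1} also yields the conformal invariance of $L$ up to a total derivative, established in
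\cite[Theorem 3]{KMS}; see also \cite[Proposition 5.11]{TM}.
For $\bar g=e^{2\varphi}g$ use the frame $e^{-\varphi}(T,n,\nu)$. The formula
\[
\bar\nabla_XY=\nabla_XY+X(\varphi)Y+Y(\varphi)X-g(X,Y)\operatorname{grad}\varphi
\]
gives $\bar\nabla_u\bar n=e^{-\varphi}\bigl(\nabla_un+n(\varphi)u\bigr)$, and so
$\bar g(\bar\nabla_u\bar n,\bar\nu)=g(\nabla_un,\nu)$. By \eqref{Bonnet}, wherever both
Lagrangians are defined,
\[
(\bar L-L)\,dt=\bar\alpha-\alpha.
\]
The right-hand side is locally the differential of a function of the 2-jet of the curve.
For a Riemannian metric this function is the oriented angle from the principal normal of $g$ to that of $\bar g$.

\end{document}
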